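\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\vep}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Turnpike for fractional MFGs of any order]{The exponential turnpike property for Mean Field Games with fractional diffusion of any order}
\author{Claude}
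\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider monotone mean field games in $\rd$ with a confining drift and a pure jump noise of order $\sigma$. Ersland, Jakobsen and Porretta proved an exponential turnpike estimate for $1<\sigma<2$, Lipschitz Hamiltonians and weights of order $k<\sigma/2$. For $C^2$ coefficients and semiconcave smoothing couplings, we prove such an estimate for all $0<\sigma<2$, all $k<\sigma$, and Hamiltonians of arbitrary growth. If $\sigma<1$ the optimal drift may be discontinuous. The main step is to show that the optimal distribution is nevertheless a Lipschitz function of the cost. The gradient of the value function converges locally in $L^2$, and locally uniformly if $\sigma\ge1$. Examples show that uniform convergence fails for every $\sigma<1$, and that the turnpike property itself can fail for costs of class $C^{1,\theta}$ with $\theta<1-2\sigma$.
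\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field games (MFGs), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe equilibria among a continuum of small players. This paper concerns the system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\cL u+H(x,Du)+b(x)\cdot Du=F(x,m(t))&\text{in }(0,T)\times\rd,\\
\partial_tm-\cL^*m-\dive\big(m\,(b(x)+D_pH(x,Du))\big)=0&\text{in }(0,T)\times\rd,\\
m(0)=m_0,\qquad u(T)=u_T,
\end{cases}
\end{equation}
where
\[
\cL\phi(x)=\int_{\rd}\big\{\phi(x+z)-\phi(x)-D\phi(x)\cdot z\,\mathbf 1_{|z|\le1}\big\}\,\nu(dz)
\]
generates a L\'evy process $Y$ with L\'evy measure $\nu$. The model case is $\nu(dz)=|z|^{-d-\sigma}dz$ and $b(x)=x$. Each player chooses a control $a_t$ in the equation $dX_t=(a_t-b(X_t))dt+dY_t$, and pays a running cost $L(X_t,a_t)+F(X_t,m(t))$ and a final cost $u_T(X_T)$. Then $H(x,p)=\sup_a\{-a\cdot p-L(x,a)\}$, $u$ is the value function, and $m(t)$ is the law of $X_t$ at equilibrium.

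The turnpike property says that, away from $t=0$ and $t=T$, solutions of \eqref{MFG} are close to the solution of the ergodic system
\begin{equation}\label{EMFG}
\begin{cases}
\lambda-\cL\bar u+H(x,D\bar u)+b(x)\cdot D\bar u=F(x,\bar m)&\text{in }\rd,\\
-\cL^*\bar m-\dive\big(\bar m\,(b(x)+D_pH(x,D\bar u))\big)=0&\text{in }\rd,\\
\int_{\rd}\bar m=1,\qquad\bar u(0)=0.
\end{cases}
\end{equation}
For Brownian noise, exponential rates are known for monotone couplings \cite{CLLP1,CLLP2,CaPo}, for mildly non-monotone or small couplings \cite{CiPo,CCDE}, and near stable equilibria \cite{CDB}. Without noise, monotonicity gives convergence in an averaged sense \cite{Ca}, and exponential rates have been obtained under displacement monotonicity \cite{CiMe}. Fractional MFGs of every order were solved on the torus, for a fixed horizon, in \cite{CiGo}.

The closest work is that of Ersland, Jakobsen and Porretta \cite{EJP}. For $\nu$ comparable to $|z|^{-d-\sigma}dz$ with $1<\sigma<2$, $H$ globally Lipschitz in $p$ and $F$ monotone, they prove that
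\begin{equation}\label{old}
\|m(t)-\bar m\|_{TV_k}+[u(t)-\bar u]_k+\|\jx^{-k}(Du(t)-D\bar u)\|_\infty\le M\big(e^{-\omega t}+e^{-\omega(T-t)}\big),
\end{equation}
provided $\bar m$ has a moment of order $2k$. The norms are defined below. If $b$ grows linearly, the moment condition means $k<\sigma/2$. The range $\sigma\le1$ is left open in \cite[Section 2]{EJP}.

Our aim is to treat all $\sigma\in(0,2)$ and all $k\in(0,\sigma)$. We assume second order bounds on the data, and we drop the growth restriction on $H$. We prove that \eqref{old} holds for $\sigma\ge1$, and that it holds for every $\sigma$ if the gradient is measured locally in $L^2$. Two examples show that, for a result covering all orders, both the change of norm and some additional regularity of the cost are necessary.

The proof in \cite{EJP} uses a gradient bound for the linearized Hamilton--Jacobi--Bellman (HJB) equation. No such bound is available for $\sigma<1$, because $Du$ can have shocks, as in the fractal Burgers equation \cite{ADV,KNS}. We replace it with an estimate of $Dw$ in $L^2(m)$, where $w$ solves the linearized equation and $m$ is the optimal flow (Proposition \ref{energy}). This estimate comes from the functional
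\begin{equation}\label{functional}
\int_{\rd}(K_1I-D^2u)^{-1}Dw\cdot Dw\;\,(N\,\eta*m-m)\,dx,
\end{equation}
where $\eta$ is a fixed kernel and $K_1,N$ are large constants. It implies that the optimal flow depends on the cost in a Lipschitz way, with exponentially short memory. The argument of Baillon and Haddad \cite{BH} turns this into a coercivity inequality, which we then combine with the monotonicity of $F$.

The functional \eqref{functional} appears to be new. It draws on the use of semiconcavity in $L^1$ estimates \cite{LT}, on the adjoint method \cite{Ev}, and on the positivity of Donaldson's operator \cite{Do} on jointly convex functions. A static analogue of the passage from smoothness to coercivity is used in optimal transport \cite{LN}. The weighted norms and the duality between them are those of \cite{HM,Po,EJP}.

The results are stated in Section \ref{s:main}. Sections \ref{s:hjb} and \ref{s:fp} treat the two equations separately, and Section \ref{s:mfg} solves \eqref{MFG}. Section \ref{s:turn} contains the proof of the turnpike estimate and the construction of the ergodic solution. The examples are in Section \ref{s:ex}, and the doubling of variables arguments are in the Appendix.

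\subsection*{Notation}
We write $\jx=(1+|x|^2)^{1/2}$, $(\phi,\mu)=\int\phi\,d\mu$ and $t_*=\min\{t,T-t\}$. Balls are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $\zeta_r$ is a standard mollifier supported in $B_r$. For $j>0$ we set
\[
[\phi]_j=\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{\jx^j+\langle y\rangle^j},\qquad
\|\mu\|_{TV_j}=\int\jx^j\,d|\mu|,\qquad
\|\phi\|_{1,\infty}=\max\{\|\phi\|_\infty,\|D\phi\|_\infty\}.
\]
The set $\cP$ of probability measures on $\rd$ is complete for the distance $d_0(m,m')=\sup\{(\phi,m-m'):\|\phi\|_{1,\infty}\le1\}$, and $\cP_j=\{m\in\cP:\|m\|_{TV_j}<\infty\}$. We identify a measure with its density when it has one. The inequality $D^2\phi\le K$ means that $\phi-K|x|^2/2$ is concave. The positive constants $C,c,\omega$ may change from line to line. They never depend on $T$ or on the regularization parameter $\vep$.

\section{Assumptions and main results}\label{s:main}

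For the L\'evy measure, which need not be symmetric, we assume:
\begin{itemize}
\item[($\nu$1)] (Order) There is $\sigma\in(0,2)$ and, for each $R>0$, a constant $c_R>0$ such that $\nu(dz)\ge c_R|z|^{-d-\sigma}dz$ on $B_R$.
\item[($\nu$2)] (Tail) There is $q\in(0,2]$ such that $\int_{|z|>1}|z|^q\,\nu(dz)<\infty$.
\end{itemize}
If $\nu$ is comparable to $|z|^{-d-\sigma}dz$, every $q<\sigma$ is allowed. For the drift and the Hamiltonian we assume:
\begin{itemize}
\item[(B1)] (Confinement) $(b(x)-b(y))\cdot(x-y)\ge\alpha|x-y|^2-\beta|x-y|$ for some $\alpha,\beta>0$.
\item[(B2)] (Regularity) $b\in C^2$, and $Db$ and $D^2b$ are bounded.
\item[(H1)] (Regularity and convexity) For each $R>0$, $H\in C^2_b(\rd\times B_R)$, and $D^2_{pp}H\ge\alpha_RI$ on $\rd\times B_R$ for some $\alpha_R>0$.
\item[(H2)] (Dependence on $x$) $|H(x,p)-H(y,p)|\le C_H(1+|p|)\min\{1,|x-y|\}$.
\end{itemize}
For example, $H(p)=\langle p\rangle^\gamma$ is allowed for every $\gamma\ge1$. For the coupling we assume that, for all $m,m'\in\cP$:
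\begin{itemize}
\item[(F1)] (Monotonicity) $(F(\cdot,m)-F(\cdot,m'),m-m')\ge0$.
\item[(F2)] (Lipschitz bounds) $\|F(\cdot,m)\|_{1,\infty}\le C_F$ and $\|F(\cdot,m)-F(\cdot,m')\|_{1,\infty}\le C_F\,d_0(m,m')$.
\item[(F3)] (Semiconcavity) $D^2_xF(\cdot,m)\le C_F$.
\end{itemize}

We fix $k\in(0,q)$ and put $\ell=k/2$. Let $\cX$ be the space of functions $g$ with
\[
\|g\|_\cX:=\|Dg\|_\infty+[g]_\ell<\infty .
\]
It contains $W^{1,\infty}(\rd)$, and $\|g\|_\cX\le2\|g\|_{1,\infty}$.

\begin{definition}\label{def}
A solution of \eqref{MFG} is a pair $(u,m)$ with the following properties.

(i) $u\in C([0,T]\times\rd)$, $\sup_t\|u(t)\|_\cX<\infty$, $u(T)=u_T$, and $u$ is a viscosity solution of the first equation.

(ii) $m\in C([0,T];\cP)$, $m(t)\in L^1$ for a.e.\ $t$, and, with $\cB=b+D_pH(x,Du)$,
\begin{equation}\label{weak}
(\phi(t),m(t))=(\phi(0),m_0)+\int_0^t(\partial_s\phi+\cL\phi-\cB\cdot D\phi,m(s))\,ds
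\end{equation}
for all $t\in[0,T]$ and $\phi\in C_c^\infty([0,T]\times\rd)$.

A solution of \eqref{EMFG} is a triple $(\lambda,\bar u,\bar m)\in\R\times\cX\times\cP_k$ with $\bar u(0)=0$, such that $(\bar u+\lambda(T-t),\bar m)$ solves \eqref{MFG} with data $m_0=\bar m$, $u_T=\bar u$.
\end{definition}

\begin{thm}\label{main}
Assume {\rm($\nu$1)--($\nu$2), (B1)--(B2), (H1)--(H2), (F1)--(F3)}, and let $k\in(0,q)$.

\noindent{\rm(a)} Problem \eqref{EMFG} has a unique solution $(\lambda,\bar u,\bar m)$. For $m_0\in\cP_k$ and $u_T\in\cX$, problem \eqref{MFG} has a solution, which is unique if $m_0\in L^1$.

\noindent{\rm(b)} For each $K>0$ there are $M,\omega>0$, independent of $T$, such that every solution of \eqref{MFG} with $\|m_0\|_{TV_k}+\|u_T\|_\cX\le K$ satisfies, for all $t\in[0,T]$,
\begin{multline}\label{turnpike}
\|m(t)-\bar m\|_{TV_k}+[u(t)-\bar u]_k+\sup_{x\in\rd}\jx^{-k}\|Du(t)-D\bar u\|_{L^2(B_1(x))}\\
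\le M\big(e^{-\omega t}+e^{-\omega(T-t)}\big).
\end{multline}

\noindent{\rm(c)} If $\sigma\ge1$, then $L^2$ can be replaced by $L^\infty$ in \eqref{turnpike}; that is, \eqref{old} holds.
\end{thm}

The gradients are bounded, so (b) also holds with $L^p$ for any $p<\infty$, at a rate depending on $p$. The next result marks the limits of Theorem \ref{main}.

\begin{thm}\label{sharp}
Let $\nu(dz)=|z|^{-d-\sigma}dz$ and $m_0\in\cP_k$. There are examples with the following properties, in which $b$ and $H=H(p)$ are smooth, $H$ is globally Lipschitz, $F=F(x)$, and $u_T\in W^{1,\infty}$ does not depend on $T$.

\noindent{\rm(a)} Let $d=1$ and $\sigma<1$. All assumptions of Theorem \ref{main} hold, but for every $T$, every subinterval of $(0,T)$ contains times at which $\|Du(t)-D\bar u\|_{L^\infty(B_1)}>1/2$.

\noindent{\rm(b)} Let $d=2$ and $0<\theta<1-2\sigma$. All assumptions except {\rm(F3)} hold, and $F\in C_b^{1,\theta}$. There are $c,S>0$ such that, for every $T\ge2S$, problem \eqref{MFG} has two solutions $(u,m_\pm)$ with
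\[
\max_{T/2\le t\le T/2+S}d_0(m_+(t),m_-(t))\ge c .
\]
\end{thm}

Both examples satisfy all hypotheses of \cite{EJP} other than $\sigma>1$. Thus \eqref{old} does not extend to any $\sigma<1$. For $\sigma<1/2$, those hypotheses do not imply a turnpike property at any rate. Part (b) also shows that, in a theorem for all orders, (F3) cannot be replaced by a $C^{1,\theta}$ bound with $\theta<1$.

\begin{remark}
The range $k<\sigma$ is optimal. Suppose that $\nu\ge c|z|^{-d-\sigma}dz$ on $\rd$ and $|b|\le C\jx$. Test the equation for $\bar m$ with $\phi(x/R)$, where $\phi\ge0$ is smooth, vanishes on $B_1$ and equals $1$ outside $B_2$. For $R\ge1$ the integrand is at least $cR^{-\sigma}$ on $B_R$ and at least $-C$ elsewhere. Hence $\bar m(\rd\setminus B_R)\ge cR^{-\sigma}$ for large $R$, and $\bar m\notin\cP_\sigma$.
\end{remark}

\begin{remark}
Conditions (B2), (F2), (F3) and the bounds on $D^2_{xx}H$ and $D^2_{xp}H$ ask for more regularity than \cite{EJP}. For $\sigma>1$, Proposition \ref{allk} gives the full range of $k$ under the hypotheses of \cite{EJP} alone. We do not decide whether \eqref{turnpike} holds for merely Lipschitz costs when $1/2\le\sigma\le1$.
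\end{remark}

Unless we say otherwise, the assumptions of Theorem \ref{main} are in force.

\section{Approximation and uniform estimates for fractional HJB equations}\label{s:hjb}

Consider
\begin{equation}\label{HJ}
-\partial_tu-\cL u+H(x,Du)+b\cdot Du=f(t,x),\qquad u(T)=g.
\end{equation}
Let $\cD_K$ be the set of pairs $(f,g)\in C([0,T];W^{1,\infty})\times\cX$ with $\|f(t)\|_{1,\infty}\le K$, $D^2f(t)\le K$ and $\|g\|_\cX\le K$. Let $\cD_K^+$ be the subset on which also $D^2g\le K$. Both sets are convex. Constants below may depend on $K$.

In the \emph{regularized problem} with parameter $\vep\in(0,1]$, we replace $\cL$ by $\cL^\vep=\cL+\vep\Delta$, mollify $b$ and $H$ at scale $\vep$ (keeping their names), and take $f,g\in C_b^\infty$. The assumptions then hold uniformly in $\vep$. General data are approximated by mollifying $f$ in $(t,x)$ and setting $g^\vep=\zeta_\vep*(\vep^{-1}\tanh(\vep g))$. This maps $\cD_K$ into $\cD_{K'}$ and $\cD_K^+$ into $\cD^+_{K'}$, where $K'$ depends only on $K$.

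The regularized problem is classical. The operator $\cL^\vep-b\cdot D$ corresponds to a stochastic equation with additive noise whose flow has bounded derivatives. Its semigroup is bounded on $C_b^n$, and it maps $C_b^n$ to $C_b^{n+1}$ with norm $O(t^{-1/2})$, by the Bismut--Elworthy--Li formula applied conditionally on the jumps. A contraction argument in Duhamel's formula gives a unique classical solution with bounded $x$-derivatives of all orders. It depends in a $C^1$ way on the data and exists as long as $Du$ stays bounded.

\subsection{Linear estimates}
A \emph{$K$-drift} is a field $\cB(t,x)$ with $|\cB-b|\le K$. We call it smooth if $\cB-b$ has bounded continuous $x$-derivatives of all orders. We set
\[
\cT\phi=-\partial_t\phi-\cL^\vep\phi+\cB\cdot D\phi,\qquad
\cT^*\varphi=\partial_t\varphi-(\cL^\vep)^*\varphi-\dive(\cB\varphi).
\]
For $\vep>0$, a smooth drift and $\phi\in C_b^\infty$, let $w(s)=S_{s,t}\phi$ be the bounded solution of $\cT w=0$, $w(t)=\phi$. The next lemma is a form of Harris' theorem; compare \cite{HM,Po}.

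\begin{lemma}\label{linear}
Let $\cB$ be a $K$-drift, $j\in(0,q]$ and $V=\jx^j$. There are $\omega_0,C_0>0$ such that, for all $\vep\in[0,1]$,
\begin{equation}\label{lyap}
-\cL^\vep V+\cB\cdot DV\ge\omega_0V-C_0 .
\end{equation}
If $\vep>0$ and $\cB$ is smooth, then
\begin{equation}\label{osc}
[S_{s,t}\phi]_j\le Ce^{-\omega(t-s)}[\phi]_j .
\end{equation}
The constants do not depend on derivatives of $\cB$.
\end{lemma}

\begin{proof}
The Hessian of $V$ is bounded. Moreover $|V(x+z)-V(x)|$ is at most $|z|^j$ if $j\le1$, and at most $C(|z|^j+\jx^{j-1}|z|)$ if $j>1$. So $\cL^\vep V\le C(1+\jx^{j-1})$ by ($\nu$2). By (B1), $\cB\cdot DV\ge j\jx^{j-2}(\alpha|x|^2-C|x|)$. This proves \eqref{lyap}.

Let $[\phi]_j\le1$, $w(s)=S_{s,t}\phi$ and $W=e^{-\omega(t-s)}(V+\Lambda)$, with $\Lambda,\omega$ to be chosen. Suppose that $(w-W)(s,x)+(-w-W)(s,y)$ is positive somewhere. Then it has a positive maximum at some $(s,x,y)$ with $s<t$. At that time, the functions
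\[
a_1=(w-W)(x)-(w-W),\qquad a_2=(-w-W)(y)-(-w-W)
\]
are nonnegative, and $a_1+a_2\ge2W$. By maximality and ($\nu$1), for each $R$ there is $c'_R>0$ such that
\begin{align*}
-\cT W(s,x)-\cT W(s,y)&\ge\int\big(a_1(x+z)+a_2(y+z)\big)\,\nu(dz)\\
&\ge e^{-\omega(t-s)}c'_R\Lambda\,\mathbf 1_{\{x,y\in B_R\}} .
\end{align*}
If $\omega\le\omega_0/2$ and $2\omega\Lambda\le1$, then \eqref{lyap} gives
\[
\tfrac{\omega_0}2\big(V(x)+V(y)\big)+c'_R\Lambda\,\mathbf 1_{\{x,y\in B_R\}}\le2C_0+1 .
\]
This is impossible if we choose first $R$ large, then $\Lambda$ large, and then $\omega$ small. Hence \eqref{osc} holds with $C=1+\Lambda$.
\end{proof}

\subsection{The nonlinear equation}

\begin{proposition}\label{hjb}
For $(f,g)\in\cD_K$, problem \eqref{HJ} has a unique viscosity solution in the class of Definition \ref{def}(i). It is also a distributional solution. This solution, and the solutions of regularized problems, satisfy the following bounds.

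\noindent{\rm(a)} $\|u(t)\|_\cX\le C$.

\noindent{\rm(b)} $D^2u(t)\le C(1+(T-t)^{-1})$, and $D^2u(t)\le C$ if $(f,g)\in\cD_K^+$.

\noindent{\rm(c)} If $\sigma\ge1$, there is $\theta>0$ such that $\|Du(t)\|_{C^{0,\theta}}\le C$ for $t\le T-1$.

\noindent{\rm(d)} For two pairs of data in $\cD_K$,
\[
[u_1(t)-u_2(t)]_\ell\le Ce^{-\omega(T-t)}+C\int_t^Te^{-\omega(s-t)}\|f_1(s)-f_2(s)\|_\infty\,ds .
\]
If $g_1=g_2$, then also $\|u_1-u_2\|_\infty\le T\|f_1-f_2\|_\infty$.

Finally, suppose that data in $\cD_K$ converge locally uniformly to $(f,g)$, and that $\vep_n\ge0$ tends to $0$. Then the corresponding solutions $u_n$ converge to $u$ locally uniformly, and $Du_n(t)\to Du(t)$ a.e.\ for each $t<T$.
\end{proposition}

\begin{proof}
We start with the regularized problem. The gradient bound, which gives global existence, and part (c) are proved in the Appendix. Since $Du$ is bounded, $\cT u=f-H(\cdot,0)$ for a suitable smooth $C$-drift. Similarly $\cT(u_1-u_2)=f_1-f_2$ for another one. Duhamel's formula, \eqref{osc} and the maximum principle give (a) and (d).

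Now let $G(x,p)=H(x,p)+b(x)\cdot p$. Evaluating at $(x,Du)$, put
\[
\cB=D_pG,\qquad A=D^2_{pp}G,\qquad M=(\partial_{p_i}\partial_{x_j}G)_{ij},\qquad Q=D^2u .
\]
The matrices $A$, $M$ and $D^2_{xx}G$ are bounded, and $A\ge cI$. Differentiating the equation twice gives
\begin{equation}\label{riccati}
\cT Q+QAQ+M^\top Q+QM+D^2_{xx}G=D^2f .
\end{equation}
Hence $\cT u_{ee}+c\,u_{ee}^2\le C$ for every unit vector $e$. Comparison with $C'+(c(T-t))^{-1}$, or with a constant, proves (b).

Next let $\vep\to0$. The barriers $\pm C(\jx^\ell+C(T-t))$ bound $u^\vep$. The equation then bounds $\partial_t(\zeta_r*u^\vep)$ locally for each $r$, so $u^\vep$ is locally equicontinuous. Any limit is a viscosity solution. By (b) the gradients converge a.e., so the limit is also a distributional solution.

Uniqueness is the standard comparison argument \cite{BI,JK}. One doubles the variables with the penalization $|x-y|^2/r+\delta(\jx^q+\langle y\rangle^q)$ and uses \eqref{lyap}. The solutions are Lipschitz in $x$, so only bounded values of $p$ occur, and for these $G$ is Lipschitz in $x$. Compactness and uniqueness give the last assertion.
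\end{proof}

\section{Well-posedness and stability of the optimal Fokker--Planck flow}\label{s:fp}

Let $u$ solve \eqref{HJ}. A curve $m$ satisfying Definition \ref{def}(ii) will be called an \emph{optimal flow} for $(f,g)$. In the regularized problem we always start from a probability density in $C_c^\infty$. The flow is then the classical solution of $\cT^*m=0$. It is a probability density with bounded $x$-derivatives of all orders.

Every flow satisfies
\begin{equation}\label{moment}
\|m(t)\|_{TV_j}\le\|m_0\|_{TV_j}+C,\qquad 0<j\le q .
\end{equation}
To see this, test with $\chi_R(V)$, where $\chi_R$ is smooth, concave, equal to the identity on $[0,R]$ and eventually constant. Then use $\cL^\vep\chi_R(V)\le\chi_R'(V)\cL^\vep V$, \eqref{lyap}, Fatou's lemma and Gronwall's lemma.

We will also use the identity
\begin{equation}\label{green}
\frac d{dt}\int\phi\,\varphi=\int\phi\,\cT^*\varphi-\int\varphi\,\cT\phi .
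\end{equation}
It holds when $\phi,D\phi,D^2\phi,\cT\phi$ are bounded and $\varphi,\cT^*\varphi\in L^\infty(0,T;L^1)$. It is justified with cutoffs $\chi(x/R)$, since $\cB\cdot D[\chi(x/R)]\to0$ boundedly.

\subsection{Bounds on the density}
By ($\nu$1), for each $\kappa>0$ there is an even function $j_\kappa\in C_c^\infty(B_1\setminus\{0\})$ with $0\le j_\kappa\,dz\le\nu$ and $\int j_\kappa=\kappa$. Put $J\phi=j_\kappa*\phi$. Then $\cL-J+\kappa$ is the L\'evy operator with measure $\nu-j_\kappa\,dz$. In particular, $\cT^*+J$ obeys the maximum principle for bounded functions when the drift is smooth. Let $\eta(x)=\jx^{-d-3}$.

\begin{lemma}\label{density}
Let $\vep>0$, and let $\cB$ be a smooth $K$-drift with $\dive\cB\le K$. Let $m$ solve $\cT^*m=0$, starting from a probability density in $C_c^\infty$, and set $\rho(t)=\eta*m(t)$. There are constants $\kappa_0(K)$ and $N_\kappa$, independent of $m$, such that for $\kappa\ge\kappa_0$ and $N\ge N_\kappa$,
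\begin{equation}\label{super}
(\cT^*+J)(N\rho-m)\ge N(1+K-\dive\cB)\,\rho .
\end{equation}
Moreover, for every Borel set $E$,
\begin{equation}\label{UI}
m(t)(E)\le e^{-\kappa t}+N_\kappa|E| .
\end{equation}
\end{lemma}

\begin{proof}
Convolution commutes with $(\cL^\vep)^*$, so
\[
\cT^*\rho(x)=\int\big(\cB(y)-\cB(x)\big)\cdot D\eta(x-y)\,m(y)\,dy-\rho\dive\cB\ge-(C+\dive\cB)\rho .
\]
Here we used $|\cB(y)-\cB(x)|\le C\langle x-y\rangle$ and $\jx|D\eta|\le C\eta$. Since $\eta(x+z)\ge c\,\eta(x)$ for $|z|\le1$, we have $J\rho\ge c\kappa\rho$. Choose $\kappa_0$ with $c\kappa_0\ge C+K+2$, and $N_\kappa$ with $j_\kappa\le N_\kappa\eta$. Then $Jm\le N\rho$, and \eqref{super} follows.

Let $m'\ge0$ solve $(\cT^*+J)m'=0$ with $m'(0)=m(0)$. Its mass is $e^{-\kappa t}$. The maximum principle gives $m\le m'+N_\kappa\rho$. Since $\rho\le1$, this proves \eqref{UI}.
\end{proof}

By Proposition \ref{hjb}(b), regularized optimal flows satisfy \eqref{UI} for $t<T$, with $\kappa_0$ depending on a lower bound for $T-t$. We understand \eqref{UI} in this sense below.

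\subsection{Dependence of the flow on the cost}
Fix a probability density $m_*\in C_c^\infty$. Constants may now depend on $m_*$. The following estimate is the key step of the paper.

\begin{proposition}\label{energy}
Let $u$ solve a regularized problem with data in $\cD_K^+$, and let $m$ be its flow starting from $m_*$. Let $\cB$ and $A$ be as in \eqref{riccati}. There is $\gamma>0$, independent of $T$ and $\vep$, such that for $t\le T$, $\phi\in C_b^\infty$ and $w(s)=S_{s,t}\phi$,
\[
\int_0^te^{\gamma(t-s)}\int A\,Dw\cdot Dw\;dm(s)\,ds\le C\|\phi\|_\cX^2 .
\]
\end{proposition}

\begin{proof}
We may assume $\|\phi\|_\cX\le1$. By Proposition \ref{hjb}(b) there is a constant $K_1$ such that $P:=K_1I-D^2u\ge I$. Put
\[
z=Dw,\qquad\Gamma=M+K_1A,\qquad\Theta=P^{-1}z\cdot z=\max_{\xi\in\rd}\,\{2z\cdot\xi-P\xi\cdot\xi\}.
\]
The matrix $\Gamma$ is bounded, and $D\cB=\Gamma-AP$. Differentiating $\cT w=0$ and rewriting \eqref{riccati}, we obtain
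\begin{equation}\label{zP}
\cT z=(PA-\Gamma^\top)z,\qquad\cT P=PAP-\Gamma^\top P-P\Gamma+\mathcal R,
\end{equation}
where $\mathcal R=K_1^2A+K_1(M+M^\top)+D^2_{xx}G-D^2f\ge-C_1I$.

\smallskip
\emph{Step 1 (An inequality for $\Theta$).} We claim that, for $\kappa\ge C_1+1$,
\begin{equation}\label{Theta}
(\cT+J)\Theta\le Az\cdot z+|Jz|^2 .
\end{equation}
Fix $(s_0,x_0)$ with $0<s_0<t$, and let $\xi$ be the value of $P^{-1}z$ there. Put $\Theta_\xi=2z\cdot\xi-P\xi\cdot\xi$. The function $\Theta-\Theta_\xi$ is nonnegative and vanishes at $(s_0,x_0)$. As $j_\kappa\,dz\le\nu$, it follows that $(\cT+J)(\Theta-\Theta_\xi)\le0$ at this point. There $z=P\xi$, so \eqref{zP} gives
\[
\cT\Theta_\xi=2Az\cdot z-2\Gamma\xi\cdot z-\big(Az\cdot z-2\Gamma\xi\cdot z+\mathcal R\xi\cdot\xi\big)\le Az\cdot z+C_1|\xi|^2 .
\]
Since $P\ge I$, we also have $J\Theta_\xi\le2Jz\cdot\xi-\kappa|\xi|^2\le|Jz|^2-C_1|\xi|^2$. This proves \eqref{Theta}.

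\smallskip
\emph{Step 2 (The weight).} We have $\dive\cB=\tr\Gamma-\tr(AP)$ and $\tr(AP)\ge0$. Apply Lemma \ref{density} with a constant that bounds both $\tr\Gamma$ and $|\cB-b|$. Fix $\kappa\ge\max\{\kappa_0,C_1+1\}$, and then $N\ge N_\kappa$ such that $m_*\le N\eta*m_*$. The function $\varphi=N\rho-m$ satisfies
\begin{equation}\label{weight}
(\cT^*+J)\varphi\ge N(1+\tr(AP))\rho,\qquad0\le\varphi\le N\rho ,
\end{equation}
where $\varphi\ge0$ follows from the maximum principle.

\smallskip
\emph{Step 3 (Conclusion).} The Cauchy--Schwarz inequality gives $z\otimes z\le\Theta P$. Hence
\begin{equation}\label{CS}
Az\cdot z\le\Theta\tr(AP).
\end{equation}
Let $E(s)=\int\Theta\varphi\,dx\ge0$. The operator $J$ is symmetric. By \eqref{green} and \eqref{Theta}--\eqref{CS},
\begin{align*}
E'&=\int\Theta\,(\cT^*+J)\varphi-\int\varphi\,(\cT+J)\Theta\\
&\ge N\int(\Theta+Az\cdot z)\rho-\int(N\rho-m)\,Az\cdot z-N\int|Jz|^2\rho\\
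&\ge E+\int Az\cdot z\;m-N\int|Jz|^2\rho .
\end{align*}
By \eqref{osc}, $|Jz|=|Dj_\kappa*w|\le C[w(s)]_\ell\jx^\ell\le Ce^{-\omega(t-s)}\jx^\ell$. By \eqref{moment}, $\int\jx^{2\ell}\rho\le C$. With $\gamma=\min\{1,\omega\}$ we get
\[
\frac d{ds}\big(e^{\gamma(t-s)}E(s)\big)\ge e^{\gamma(t-s)}\int Az\cdot z\;m-Ce^{-\omega(t-s)} .
\]
Integrate over $(0,t)$, and use $E(0)\ge0$ and $E(t)\le N\int|D\phi|^2\rho\le C$.
\end{proof}

\begin{proposition}\label{response}
Let $m_1,m_2$ be the regularized flows starting from $m_*$ for data $(f_1,g_1),(f_2,g_2)\in\cD_K^+$. Then
\begin{equation}\label{lip}
d_0(m_1(t),m_2(t))\le C\,\mathbf 1_{\{g_1\ne g_2\}}e^{-\omega(T-t)}+C\int_0^Te^{-\omega|t-s|}\|f_1(s)-f_2(s)\|_{1,\infty}\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Interpolate the data linearly in $\theta\in[1,2]$. Let $u_\theta,\cB_\theta,A_\theta,m_\theta,S^\theta$ be the corresponding objects. Then
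\[
\partial_\theta u_\theta(s)=S^\theta_{s,T}(g_2-g_1)+\int_s^TS^\theta_{s,\tau}(f_2-f_1)(\tau)\,d\tau .
\]
For $\phi\in C_b^\infty$, identity \eqref{green} gives
\[
(\phi,m_{\theta'}(t)-m_\theta(t))=-\int_0^t\!\!\int(\cB_{\theta'}-\cB_\theta)\cdot DS^\theta_{s,t}\phi\;dm_{\theta'}(s)\,ds .
\]
So $m_\theta(t)$ is weakly continuous in $\theta$. Dividing by $\theta'-\theta$ and letting $\theta'\to\theta$, we find
\[
\frac d{d\theta}(\phi,m_\theta(t))=-\int_0^t\!\!\int A_\theta\,D\partial_\theta u_\theta\cdot DS^\theta_{s,t}\phi\;dm_\theta(s)\,ds .
\]
If $s\le\min\{t,\tau\}$, then $(t-s)+(\tau-s)\ge|t-\tau|$. The Cauchy--Schwarz inequality and Proposition \ref{energy} therefore give, for $h\in C_b^\infty$,
\[
\Big|\int_0^{\min\{t,\tau\}}\!\!\int A_\theta\,DS^\theta_{s,\tau}h\cdot DS^\theta_{s,t}\phi\;dm_\theta(s)\,ds\Big|\le Ce^{-\gamma|t-\tau|/2}\|h\|_\cX\|\phi\|_\cX .
\]
Insert the formula for $\partial_\theta u_\theta$, integrate in $\theta$, and take the supremum over $\|\phi\|_{1,\infty}\le1$.
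\end{proof}

\subsection{Passage to the limit and uniqueness}

\begin{lemma}\label{compact}
Let the data converge as at the end of Proposition \ref{hjb}. Let $m_n$ be corresponding flows which satisfy \eqref{UI} uniformly in $n$. Assume that $m_n(0)$ is bounded in $\cP_k$ and converges to $m_0$ in $d_0$. Then a subsequence converges in $C([0,T];\cP)$ to an optimal flow for $(f,g)$ starting from $m_0$, and this flow satisfies \eqref{UI}.
\end{lemma}

\begin{proof}
By \eqref{moment} and the equation,
\begin{equation}\label{equi}
\|m_n(t)\|_{TV_k}\le C,\qquad|(\phi,m_n(t)-m_n(s))|\le C_\phi|t-s|\quad\text{for }\phi\in C_c^\infty .
\end{equation}
These conditions define a compact convex subset of $C([0,T];\cP)$. Inequality \eqref{UI} passes to the limit for open sets, and hence for Borel sets. Since $\kappa$ is arbitrary, the densities $m_n(t)$ are uniformly integrable for each $t\in(0,T)$. So they converge weakly in $L^1$ along the subsequence. The drifts are locally bounded and converge a.e. Thus \eqref{weak} holds in the limit.
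\end{proof}

\begin{lemma}\label{duality}
Let $u,\tilde u$ solve \eqref{HJ} with data $(f,g),(\tilde f,g)\in\cD_K$. Let $m$ be any optimal flow for $(f,g)$ starting from $m_0$. Then
\begin{equation}\label{supergrad}
(\tilde u(0)-u(0),m_0)+c\int_0^T\!\!\int|D\tilde u-Du|^2\,dm\,dt\le\int_0^T(\tilde f-f,m)\,dt .
\end{equation}
If $\tilde m$ is an optimal flow for $(\tilde f,g)$ starting from $m_0$, then
\begin{equation}\label{LLineq}
c\int_0^T\!\!\int|D\tilde u-Du|^2\,d(m+\tilde m)\,dt\le\int_0^T(\tilde f-f,m-\tilde m)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $v=\tilde u-u$ is bounded, Lipschitz in $x$, and vanishes at $T$. Let $v_r=\zeta_r*v$. Since $b$ is Lipschitz, $\zeta_r*(b\cdot Dv)-b\cdot Dv_r=O(r)$. So, with $\vep=0$ and $\cB=b+D_pH(x,Du)$, the functions $\cT v_r$ converge boundedly and a.e.\ to
\[
\tilde f-f-\big\{H(x,D\tilde u)-H(x,Du)-D_pH(x,Du)\cdot Dv\big\}\le\tilde f-f-c|Dv|^2 .
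\]
Apply \eqref{green} to $v_r$ and $m$, and let $r\to0$, using that $m(t)\in L^1$ for a.e.\ $t$. This gives \eqref{supergrad}. Adding the symmetric inequality gives \eqref{LLineq}.
\end{proof}

\begin{proposition}\label{fp}
Let $(f,g)\in\cD_K$. For each $m_0\in\cP_k\cap L^1$ there is exactly one optimal flow. It is the limit of the regularized flows, and it satisfies \eqref{UI}. Two such flows for the same $(f,g)$ satisfy
\begin{equation}\label{forget}
\|m(t)-m'(t)\|_{TV_k}\le Ce^{-\omega t}\big(\|m_0\|_{TV_k}+\|m_0'\|_{TV_k}\big).
\end{equation}
For data in $\cD_K^+$, the flows starting from $m_*$ satisfy \eqref{lip}.
\end{proposition}

\begin{proof}
Approximate $m_0$ in $TV_k$ by densities in $C_c^\infty$. Lemma \ref{compact} then gives existence.

For uniqueness we use Minty's device. It is enough to work on $[0,T']$ with $T'<T$, so we may assume $(f,g)\in\cD_K^+$. Let $m,m'$ be two flows starting from $m_0$. Take $h\in C_c^\infty([0,T]\times\rd)$ and $\tau\in(0,1)$. Let $m^\pm$ be limits of regularized flows for $(f\pm\tau h,g)$, along a common sequence $\vep\to0$. By \eqref{LLineq},
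\[
\int_0^T(h,m'-m)\,dt\le\int_0^T(h,m^--m^+)\,dt .
\]
The regularized equation is a contraction in $L^1$. So for any choice of $m_*$, Proposition \ref{response} yields
\[
d_0(m^+(t),m^-(t))\le2\|m_0-m_*\|_{L^1}+C(m_*,h)\,\tau .
\]
Let $\tau\to0$, and then let $m_*\to m_0$ in $L^1$. We get $\int_0^T(h,m'-m)\,dt\le0$ for all $h$, so $m=m'$.

It remains to prove \eqref{forget} for regularized flows, since both estimates pass to the limit. If $\phi\in C_c^\infty$ and $|\phi|\le\jx^k$, then $[\phi]_k\le1$ and
\[
(\phi,m(t)-m'(t))=\iint\big(S_{0,t}\phi(x)-S_{0,t}\phi(y)\big)\,m_0(dx)\,m_0'(dy).
\]
Now apply \eqref{osc}.
\end{proof}

\section{Well-posedness of the time-dependent fractional MFG}\label{s:mfg}

\begin{thm}\label{exist}
For $m_0\in\cP_k$ and $u_T\in\cX$, problem \eqref{MFG} has a solution. It is unique if $m_0\in L^1$.
\end{thm}

\begin{proof}
First let $m_0\in L^1$. To a curve $\mu$ in the compact convex set \eqref{equi}, associate the optimal flow for $(F(\cdot,\mu),u_T)$ starting from $m_0$. The constants in \eqref{equi} can be chosen independently of $\mu$, so the set is invariant. The map is continuous by Lemma \ref{compact} and Proposition \ref{fp}. Schauder's theorem gives a solution. For general $m_0$, solve the problem with $\zeta_r*m_0$, and let $r\to0$ using \eqref{equi} and Lemma \ref{compact}.

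Uniqueness follows the argument of \cite{LL}. If $(u,m)$ and $(\tilde u,\tilde m)$ are solutions, then \eqref{LLineq} and (F1) give $Du=D\tilde u$ a.e.\ with respect to $\tilde m\,dt$. So $m$ and $\tilde m$ are optimal flows for the same data. If $m_0\in L^1$, they coincide by Proposition \ref{fp}. Then $u=\tilde u$ by Proposition \ref{hjb}.
\end{proof}

\section{The exponential turnpike estimate}\label{s:turn}

For $(f,g)\in\cD_K^+$, let $n[f,g]$ denote the optimal flow starting from $m_*$.

\subsection{Coercivity and interpolation estimates}

\begin{proposition}\label{coercive}
Let $(f_i,g)\in\cD_K^+$ and $n_i=n[f_i,g]$ for $i=1,2$. Then
\[
c\int_0^Td_0(n_1(t),n_2(t))^2\,dt\le\int_0^T(f_2-f_1,n_1-n_2)\,dt .
\]
\end{proposition}

\begin{proof}
Let $(h,0)\in\cD_1$ and $\tilde n=n[f_2+h,g]$. Add the inequalities \eqref{supergrad} for the three pairs $(f,\tilde f)=(f_1,f_2+h)$, $(f_2+h,f_2)$ and $(f_2,f_1)$. The values at time $0$ cancel, and we obtain
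\begin{align}
\int_0^T(f_2-f_1,n_1-n_2)\,dt&\ge\int_0^T(h,\tilde n-n_1)\,dt\notag\\
&\ge\int_0^T\big\{(h,n_2-n_1)-C_2\|h(t)\|_{1,\infty}^2\big\}\,dt.\label{three}
\end{align}
In the last step we used \eqref{lip} for $\tilde n$ and $n_2$, and Young's inequality for convolutions.

Fix $t$ and let $\delta=d_0(n_1(t),n_2(t))\le2$. If $\delta=0$, take $h_t=0$. Otherwise choose $\phi$ with $\|\phi\|_{1,\infty}\le1$ and $(\phi,n_2(t)-n_1(t))\ge3\delta/4$. The function $\phi'=\zeta_{\delta/8}*\phi$ satisfies $(\phi',n_2(t)-n_1(t))\ge\delta/2$ and $|D^2\phi'|\le C_d/\delta$. Take $h_t=a\delta\phi'$ with $a=\min\{1/2,1/C_d,1/(4C_2)\}$. Then $\|h_t\|_{1,\infty}\le1$ and $D^2h_t\le1$, and with $h=h_t$ the integrand in \eqref{three} is at least $a\delta^2/4$ at time $t$.

By continuity of $n_1$ and $n_2$, the same $h_t$ works at nearby times, up to an arbitrarily small error. The integrand is concave in $h$, so we can patch finitely many of these functions with a partition of unity in time. The claim follows with $c=a/4$.
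\end{proof}

The next lemma upgrades weak convergence to convergence in total variation.

\begin{lemma}\label{interp}
Let $n=n[f,g]$ with $(f,g)\in\cD_K^+$, and let $t\in[1,T]$. Then
\begin{equation}\label{Hs}
\int_{t-1}^t\|n(s)\|^2_{H^{\sigma/2}}\,ds\le C .
\end{equation}
For every $\bar m\in\cP_q\cap H^{\sigma/2}$ there are $C,\theta>0$ such that
\[
\|n(t)-\bar m\|_{TV_k}\le C\Big(\max_{t-1\le s\le t}d_0(n(s),\bar m)\Big)^\theta .
\]
\end{lemma}

\begin{proof}
By lower semicontinuity it suffices to treat regularized flows. By \eqref{weight} we have $n\le N$, so $\|n(s)\|_2\le C$. Taking $\phi=\varphi=n$ in \eqref{green} gives
\[
\frac d{ds}\|n\|_2^2+\iint|n(x+z)-n(x)|^2\,\nu(dz)\,dx\le\int n^2\dive\cB\le C .
\]
Together with ($\nu$1), this proves \eqref{Hs}. It also gives
\begin{equation}\label{oneside}
\|n(t)\|_2^2\le\|n(s)\|_2^2+C(t-s),\qquad s\le t .
\end{equation}

Let $\mu=n-\bar m$, and let $\delta$ be the maximum in the statement. We may assume $0<\delta\le1$. On $[t-1,t]$ the Fourier transform satisfies $|\hat\mu(s,\xi)|\le C\langle\xi\rangle\delta$. Define $R\ge1$ and $\tau\in(0,1]$ by $R^{d+2}\delta^2=R^{-\sigma}=\tau^2$. Splitting frequencies at $|\xi|=R$, we get
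\[
\int_{t-1}^t\|\mu(s)\|_2^2\,ds\le C\tau^2,\qquad|(\mu(s),\bar m)|\le C\tau\quad\text{for }s\in[t-1,t].
\]
Now $\|\mu\|_2^2=\|n\|_2^2-\|\bar m\|_2^2-2(\mu,\bar m)$. So \eqref{oneside} gives $\|\mu(t)\|_2^2\le\|\mu(s)\|_2^2+C\tau$ for $s\in[t-\tau,t]$. Averaging over these $s$ yields $\|\mu(t)\|_2^2\le C\tau$. Finally, by \eqref{moment}, for every $r\ge1$,
\[
\|\mu(t)\|_{TV_k}\le Cr^{k+d/2}\|\mu(t)\|_2+Cr^{k-q}.
\]
Optimizing in $r$ completes the proof.
\end{proof}

\subsection{Comparison of two equilibria}

\begin{proposition}\label{two}
Let $(u_i,m_i)$, $i=1,2$, be solutions of \eqref{MFG} with $\|m_i(0)\|_{TV_k}+\|u_i(T)\|_\cX\le K$. Then
\[
d_0(m_1(t),m_2(t))+[u_1(t)-u_2(t)]_\ell\le Ce^{-\omega t_*},\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
The left side is bounded. So we may restrict to an interval $[t_0,T-1]$, where $t_0\in(0,1)$ and both measures $m_i(t_0)$ have densities. Rename this interval $[0,T]$. Put $f_i=F(\cdot,m_i)$, $g_i=u_i(T)$ and $\delta(t)=d_0(m_1(t),m_2(t))$. After enlarging $K$, we have $(f_i,g_i)\in\cD_K^+$.

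For a continuous function $\chi:[0,T]\to[0,1]$, define
\[
n_\chi=n[f_1+\chi(f_2-f_1),g_1],\qquad n_0=n[f_1,g_1],\qquad r=d_0(n_0,m_1)+d_0(n_\chi,m_2).
\]
Compare $m_i$ with $n[f_i,g_i]$ by \eqref{forget}, and $n[f_2,g_2]$ with $n_\chi$ by \eqref{lip} and (F2). This gives
\begin{equation}\label{r}
r(t)\le Ce^{-\omega t_*}+C\int_0^Te^{-\omega|t-s|}(1-\chi(s))\,\delta(s)\,ds .
\end{equation}
By Proposition \ref{coercive}, (F1) and (F2),
\[
c\int_0^Td_0(n_0,n_\chi)^2\,dt\le\int_0^T\chi\,(f_2-f_1,n_0-n_\chi)\,dt\le C_F\int_0^T\chi\,\delta\,r\,dt .
\]
Since $\delta\le d_0(n_0,n_\chi)+r$, Young's inequality gives $\int\chi\delta^2\le C\int\chi r^2$. Insert \eqref{r}, use the Cauchy--Schwarz inequality, and let $\chi$ tend to the indicator of $\{t_*>\tau\}$. For $0\le\tau\le T/2$ we obtain
\begin{equation}\label{tail}
\int_{\{t_*>\tau\}}\delta^2\,dt\le Ce^{-2\omega\tau}+C\int_{\{t_*<\tau\}}e^{-\omega(\tau-t_*)}\delta^2\,dt .
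\end{equation}
The case $\tau=0$ shows that $\int_0^T\delta^2\le C$. Multiply \eqref{tail} by $e^{\gamma\tau}$, with $0<\gamma\le\omega/2$, and integrate in $\tau$:
\[
\frac1\gamma\int_0^T(e^{\gamma t_*}-1)\,\delta^2\,dt\le C+C\int_0^Te^{\gamma t_*}\delta^2\,dt .
\]
Here $C$ does not depend on $\gamma$. For $\gamma$ small, we conclude that $\int_0^Te^{\gamma t_*}\delta^2\le C$.

Now take $\chi=0$, so that $\delta\le r$. Since $|t_*-s_*|\le|t-s|$, estimate \eqref{r} and the Cauchy--Schwarz inequality give $\delta(t)\le Ce^{-\gamma t_*/2}$. The bound on $u_1-u_2$ follows from Proposition \ref{hjb}(d).
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions in (a) about \eqref{MFG} are Theorem \ref{exist}.

\smallskip
\emph{Step 1 (The ergodic problem).} Let $(u^T,m^T)$ solve \eqref{MFG} on $[-T,T]$ with data $m_*$ and $0$. The quantities $\|u^T(s)\|_\cX$ and $\|m^T(s)\|_{TV_q}$ are uniformly bounded. Apply Proposition \ref{two} to the restrictions to $[s-R,s+R]$ and $[s'-R,s'+R]$. For $T,T'\ge R+|s|+|s'|$ this gives
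\[
d_0(m^T(s),m^{T'}(s'))+[u^T(s)-u^{T'}(s')]_\ell\le Ce^{-\omega R}.
\]
So, as $T\to\infty$, $m^T(s)\to\bar m\in\cP_q$ and $u^T(s)-u^T(s,0)\to\bar u\in\cX$, and the limits do not depend on $s$.

By Proposition \ref{hjb} and Lemma \ref{compact}, the pair $(u^T-u^T(1,0),m^T)$ converges on $[0,1]$ to a solution of \eqref{MFG}. This solution has the form $(\bar u(x)+a(t),\bar m)$. The first equation, read in distributions, shows that $a'$ is a constant $-\lambda$. Thus $(\lambda,\bar u,\bar m)$ solves \eqref{EMFG}. Proposition \ref{two}, with $t=T/2\to\infty$, gives uniqueness of $\bar u$ and $\bar m$, and hence of $\lambda$.

By Proposition \ref{hjb}(b), $\bar u$ is semiconcave. Let $\bar n=n[F(\cdot,\bar m),\bar u]$. The averages $\int_{t-1}^t\bar n(s)\,ds$ are bounded in $H^{\sigma/2}$ by \eqref{Hs}, and they converge to $\bar m$ as $t\to\infty$ by \eqref{forget}. So $\bar m\in H^{\sigma/2}$.

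\smallskip
\emph{Step 2 (The measure and the value function).} The left sides of \eqref{turnpike} and \eqref{old} are bounded, so we may assume $t_*\ge2$. Let $v=u(t)-\bar u$. Proposition \ref{two} gives
\[
d_0(m(t),\bar m)+[v]_\ell\le Ce^{-\omega t_*},
\]
and $[v]_k\le[v]_\ell$. Choose $t_0\in(0,1)$ with $m(t_0)\in L^1$. On $[t_0,T-1]$, let $n$ be the flow which has the same drift as $m$ and starts from $m_*$. By \eqref{forget}, $\|m(t)-n(t)\|_{TV_k}\le Ce^{-\omega t}$. Hence $d_0(n(t),\bar m)\le Ce^{-\omega t_*}$. Lemma \ref{interp} now bounds $\|n(t)-\bar m\|_{TV_k}$, and therefore $\|m(t)-\bar m\|_{TV_k}$, by $Ce^{-\omega t_*}$ with a smaller $\omega$.

\smallskip
\emph{Step 3 (The gradient).} The functions $u(t)$ and $\bar u$ are uniformly Lipschitz and semiconcave. So $\Delta v$ is a measure with $|\Delta v|(B_2(x))\le C$ for all $x$. Integrating by parts against a cutoff,
\[
\int_{B_1(x)}|Dv|^2\le C\sup_{B_2(x)}|v-v(x)|\le C\jx^\ell[v]_\ell .
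\]
This proves (b). If $\sigma\ge1$, Proposition \ref{hjb}(c) gives $|Dv(x)|\le Cr^\theta+Cr^{-1}\jx^\ell[v]_\ell$ for all $r\in(0,1]$. Taking $r=\min\{1,[v]_\ell^{1/(1+\theta)}\}$ proves (c).
\end{proof}

The change of initial measure in Step 2 also removes the moment restriction in the setting of \cite{EJP}.

\begin{proposition}\label{allk}
Assume only the hypotheses of \cite[Theorem 2.2]{EJP}, with an exponent $k_0<\sigma/2$. If $k_0\le k<\sigma$ and $m_0\in\cP_k$, then \eqref{old} holds with the exponent $k$.
\end{proposition}

\begin{proof}
That theorem gives \eqref{old} with $k_0$. The two terms involving $u$ decrease as $k$ increases. Let $n$ solve the Fokker--Planck equation with the same drift as $m$ and with $n(0)=\bar m$. Fix $k'\in(k,\sigma)$. The Lyapunov inequality \cite[Lemma A.1]{EJP} bounds $\bar m$ and $n(t)$ in $\cP_{k'}$. The linear decay estimate \cite[Theorem 6.1(b)]{EJP}, which is valid for every $k<\sigma$, gives $\|m(t)-n(t)\|_{TV_k}\le Ce^{-\omega t}$. Hence $\|n(t)-\bar m\|_{TV_{k_0}}\le Ce^{-\omega t_*}$. H\"older's inequality between $TV_{k_0}$ and $TV_{k'}$ completes the proof.
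\end{proof}

\section{Counterexamples for supercritical diffusions}\label{s:ex}

We now prove Theorem \ref{sharp}. We work with $H(p)=|p|^2/2$. The gradients are bounded independently of $T$, so $H$ can afterwards be modified for large $|p|$ to make it globally Lipschitz, with $D^2H>0$. Since $\sigma<1$ and $\nu$ is symmetric, $\cL\phi=\int(\phi(\cdot+z)-\phi)\,\nu(dz)$. This function is continuous whenever $\phi$ is bounded and Lipschitz.

\subsection{Failure of uniform convergence of the gradient}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $b$ smooth, with $b=0$ near $0$ and $b(x)=x$ for large $|x|$.

\smallskip
\emph{Step 1 (A stationary shock).} Let $s=1-\sigma$, and let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$. A \emph{term of order $j$} is a function $|x|^{js}p(\log|x|)$, where $p$ is a polynomial.

For $a>0$, the Fourier transform of $\chi|x|^ap(\log|x|)$ has the form $|\xi|^{-1-a}\tilde p(\log|\xi|)$ at infinity, up to a rapidly decreasing function. Every polynomial $\tilde p$ arises in this way. The symbol of $\cL$ is $-c|\xi|^\sigma$. Consequently, near $0$, $\cL(\chi|x|^{1+js}p(\log|x|))$ is a smooth function plus a term of order $j+1$.

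Fix $N$ with $Ns>2$, and set
\[
\bar u=\chi\Big(-|x|+\sum_{j=1}^N|x|^{1+js}p_j(\log|x|)\Big),\qquad F=\tfrac12(\bar u')^2+b\bar u'-\cL\bar u .
\]
Near $0$, $F$ is a smooth function plus finitely many terms of positive order. For $j\le N$, the term of order $j$ equals $-|x|^{js}\big((1+js)p_j+p_j'\big)(\log|x|)$ plus a term determined by $p_1,\dots,p_{j-1}$. We choose the $p_j$ successively so that these terms vanish. Then $F\in C_b^2(\R)$.

The function $\bar u$ solves the first equation of \eqref{EMFG} with $\lambda=0$, classically for $x\neq0$. At $0$ it has no test function from below. Test functions from above have slope $|p|\le1$, so $H(p)\le1/2$. Thus $\bar u$ is a viscosity solution. By Proposition \ref{hjb}(b) and (d), it is semiconcave and it is the function $\bar u$ of Theorem \ref{main}.

\smallskip
\emph{Step 2 (The shock moves).} Let $u$ solve \eqref{HJ} with $f=F$ and $u_T=\bar u+\arctan$, and put $v=u-\bar u$. Regularize the two problems with terminal data $\zeta_\vep*\bar u$ and $\zeta_\vep*\bar u+\arctan$. The derivative $y$ of the difference of the solutions satisfies
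\[
-\partial_ty-\cL^\vep y+\partial_x(\tilde\cB y)=0,\qquad y(T)=\jx^{-2},
\]
where $\tilde\cB$ is the average of the two optimal drifts. We have $\partial_x\tilde\cB\le C$, $|\tilde\cB|\le C\jx$ and $\cL^\vep\jx^{-2}\ge-C\jx^{-2}$. So $e^{-C(T-t)}\jx^{-2}$ is a subsolution. In the limit, $v_x\ge e^{-C(T-t)}\jx^{-2}$.

Near $x=0$ we have $\partial_tv+\cL v=(\bar u'+v_x/2)v_x$ in distributions. Suppose that $|v_x|\le1/2$ on $(t_1,t_2)\times B_1$. Since $\bar u'(0^\pm)=\mp1$, there is $a>0$ such that the function
\[
x\mapsto v(t_2,x)-v(t_1,x)+\int_{t_1}^{t_2}\cL v(t,x)\,dt
\]
is at most $-a$ just to the right of $0$, and at least $a$ just to the left. This contradicts its continuity.
\end{proof}

\subsection{Failure of the turnpike property for rough costs}
Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that a stable noise of order $\sigma$ need not restore uniqueness for a H\"older drift of exponent below $1-\sigma$. We construct an optimal drift of this kind which also brings the players back to the branching point.

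\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $a=2/(1-\theta)$, so that $2<a<1/\sigma$. Write $y(x)=x_2/|x_1|^a$.

\smallskip
\emph{Step 1 (The data).} Take $\chi\in C_c^\infty(-4,4)$ with $\chi=1$ on $[-3,3]$. Set
\[
U(x)=\frac a2\,\frac{x_2^2}{x_1}\,\chi(y(x))\,\chi(x_1),\qquad U=0\ \text{ on }\{x_1=0\}.
\]
Take $b$ smooth, with $b=-e_1$ on $B_1$ and $b(x)=x$ outside $B_2$. Let
\[
u=u_T=-U,\qquad F=\cL U+\tfrac12|DU|^2-b\cdot DU .
\]
The function $U$ has compact support and is smooth away from the origin. It satisfies $|\partial_1^i\partial_2^jU|\le C|x_1|^{2a-1-i-aj}$.

If such a function $\phi$ satisfies $|D^j\phi|\le C|x_1|^{a(r-j)}$ for $j\le2$, with $1<r<2$, then $\phi\in C^{1,r-1}$. To estimate $D\phi(x)-D\phi(x')$, use the bound on $D^2\phi$ if $|x-x'|\le c\max\{|x_1|,|x_1'|\}^a$, and the bound on $D\phi$ otherwise. It follows that $U\in C^{1,1-1/a}$, and that $\partial_1U$ and $|DU|^2$ belong to $C^{1,\theta}$. Also $\cL U\in C_b^{1,1-1/a-\sigma}\subset C_b^{1,\theta}$. Hence $F\in C_b^{1,\theta}$, and $u$ solves the HJB equation classically.

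The optimal dynamics is $dX=\mathbf v(X)dt+dY$, where $\mathbf v=DU-b$ is continuous and has linear growth. Weak solutions exist by the usual tightness argument, and weak limits of solutions are solutions. The process $Y$ is the sum of its jumps. In the region $\{0<|x_1|\le1/2,\ |y|\le3\}$,
\begin{equation}\label{cusp}
\mathbf v_1=1+O(|x_1|^{2a-2}),\qquad\mathbf v_2=ax_2/x_1,\qquad\mathbf v\cdot Dy=O(|x_1|^{2a-3}).
\end{equation}

\emph{Step 2 (Motion in the cusp).} Let $X=(X^1,X^2)$ be a solution starting from a point $x$ with $0<|x_1|\le s_0$ and $|y(x)|\le1$. Summing over the jump times of $Y$, put
\[
Z_t=\sum_{s\le t}\min\big\{1,|\Delta Y_s|/|X^1_{s-}|^a\big\}.
\]
Let $\tau$ be the first time at which $t=2s_0$, or $X^1_{t-}=0$, or $Z_t\ge\delta$. Before $\tau$, and in the region of \eqref{cusp}, a jump changes $y$ by at most $C\Delta Z$, and $X^1$ by at most $|X^1_{s-}|\Delta Z$. So for a small fixed $\delta$ and all small $s_0$, $X^1$ keeps its sign for $t<\tau$, and
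\begin{equation}\label{trap}
|y(X_t)-y(x)|\le\tfrac12,\qquad|X^1_t-x_1-t|\le\tfrac14(|x_1|+t).
\end{equation}
The chain rule for $\operatorname{sgn}(X^1)|X^1|^{1-a\sigma}$ then gives $\int_0^\tau|X^1_t|^{-a\sigma}dt\le Cs_0^{1-a\sigma}$. By the compensation formula,
\[
\mathbb EZ_\tau\le C\,\mathbb E\int_0^\tau|X^1_t|^{-a\sigma}dt\le Cs_0^{1-a\sigma}.
\]
Fix $s_0$ so small that $\mathbb P(Z_\tau<\delta)\ge3/4$. On this event, \eqref{trap} has two consequences. If $x_1<0$, then $\tau<2s_0$, $X_{\tau-}=0$ and $Y$ does not jump at $\tau$, so $X_\tau=0$. If $x_1>0$ and $y(x)=\pm1$, then $\tau=2s_0$ and $X_{s_0}$ lies in
\[
E_\pm=\{x_1\ge s_0/2,\ \pm x_2\ge x_1^a/2\}.
\]

Let the starting points $(r,\pm r^a)$ tend to the origin. We obtain two solutions starting from $0$, with laws $\pi_\pm(t)$ such that $\pi_\pm(s_0)(E_\pm)\ge3/4$. The sets $E_\pm$ are closed and disjoint, so $\pi_+(s_0)\ne\pi_-(s_0)$. The Laplace transform is injective. Hence there are $\Lambda>0$ and $\phi$, with $\|\phi\|_{1,\infty}\le1$, such that
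\[
I:=\int_0^\infty e^{-\Lambda t}(\phi,\pi_+(t)-\pi_-(t))\,dt>0 .
\]

\emph{Step 3 (Branching at a late time).} Let $X$ be a solution with initial law $m_0$. By \eqref{moment}, there is $R$ such that $\mathbb P(X_t\in B_R)\ge1/2$ for all $t$. From $B_R$, the process jumps into the set $\{-s_0\le x_1\le-s_0/2,\ |y|\le1\}$ at a rate of at least some $c_1>0$. So the probability $p$ of visiting this set during $[T/2,T/2+1]$ satisfies $p\ge c_1(1/2-p)$. Let $\tau_0$ be the first time after $T/2$ at which $X=0$. By Step 2, $\mathbb P(\tau_0\le T/2+2)\ge c$, uniformly in $T$.

After $\tau_0$, continue $X$ with an independent copy of one of the two solutions starting from $0$. This produces two solutions, with laws
\[
m_\pm(t)=\mathbb P(X_t\in\cdot\,,\ t<\tau_0)+\mathbb E\big[\pi_\pm(t-\tau_0);\ \tau_0\le t\big].
\]
Both laws satisfy \eqref{weak}, and
\[
\int_0^\infty e^{-\Lambda t}\big(\phi,(m_+-m_-)(T/2+t)\big)\,dt=I\,\mathbb Ee^{-\Lambda(\tau_0-T/2)}\ge c .
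\]
The integral over $t>S$ is at most $2e^{-\Lambda S}/\Lambda$. Taking $S$ large gives the required lower bound.

\smallskip
\emph{Step 4 (Absolute continuity).} It remains to check that the law of any solution $X$ has a density for a.e.\ $t$. The paths have bounded variation, with derivative $\mathbf v(X_t)$ for a.e.\ $t$. This derivative vanishes a.e.\ on $\{t:X_t=0\}$, whereas $\mathbf v(0)=e_1$. So $\mathbb P(X_t=0)=0$ for a.e.\ $t$.

On the event $X_t\ne0$, there are almost surely a rational $s<t$ and an integer $j$ such that $|X|\ge2/j$ on $[s,t]$. There $X$ agrees with the solution, started from $X_s$, of an equation whose drift is smooth and equals $\mathbf v$ outside $B_{1/j}$. The law of that solution at time $t$ has a density, by \eqref{UI} and approximation. There are only countably many pairs $(s,j)$, so the claim follows.
\end{proof}

\appendix
\section{Lipschitz and $C^{1,\theta}$ bounds for fractional HJB equations}

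Throughout, $u$ solves a regularized problem with data in $\cD_K$, and $V=\jx^\ell$, so that $|DV|\le1$. The first lemma is an analytic version of the refined basic coupling of Luo and Wang \cite{LW}.

\begin{lemma}\label{twopoint}
Let $\phi\in C_b^2$ and $\delta>0$. Suppose that $\phi(x)-\phi(y)-\psi(|x-y|)-\delta(V(x)+V(y))$ has a nonnegative global maximum at $(x,y)$, with $r=|x-y|>0$. Then
\[
\mathcal I:=\cL^\vep(\phi-\delta V)(x)-\cL^\vep(\phi+\delta V)(y)\le0 .
\]
If $r\le R$, then $\mathcal I\le-c(R)\,r^{-\sigma}\big(2\psi(r)-\psi(2r)\big)$.
\end{lemma}

\begin{proof}
Let $\mu\ge0$ be the maximum, $h=x-y$, and $\Phi(z)=(\phi-\delta V)(x+z)-(\phi+\delta V)(y+z)$. Then $\Phi\le\Phi(0)=\mu+\psi(r)$. Hence
\[
\mathcal I=\cL^\vep\Phi(0)\le-\int(\Phi(0)-\Phi(z))\,\nu(dz)\le0 .
\]
In the sum $\Phi(z)+\Phi(z+h)$ the terms $\phi(x+z)$ cancel, so this sum is at most $\mu+\psi(2r)$. Therefore
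\[
\int_{B_{2r}}(\Phi(0)-\Phi)\,dz\ge\frac12\int_{B_r}\big(2\Phi(0)-\Phi(z)-\Phi(z+h)\big)\,dz\ge\frac{|B_r|}2\big(2\psi(r)-\psi(2r)\big).
\]
It remains to use ($\nu$1) on $B_{2r}$.
\end{proof}

\begin{proposition}
On its interval of existence, $u$ satisfies $\|Du(t)\|_\infty\le C$.
\end{proposition}

\begin{proof}
With $r_1,N,\Lambda$ to be chosen in this order, let
\[
\psi_0(r)=\int_0^re^{-Ns^\sigma}ds,\qquad a=\psi_0'(r_1),\qquad\psi(r)=\Lambda(\psi_0(r)+ar),\qquad\Lambda a\ge K .
\]
We have $\psi'\ge\Lambda a$ everywhere, and $\psi'\le2\Lambda\psi_0'$ on $(0,r_1]$. Moreover,
\[
2\psi(r)-\psi(2r)\ge\tfrac12\Lambda r\big(\psi_0'(r/2)-\psi_0'(r)\big)\ge\tfrac12(1-2^{-\sigma})\Lambda Nr^{1+\sigma}\psi_0'(r).
\]

We claim that $u(t,x)-u(t,y)\le\psi(|x-y|)$, which gives $|Du|\le2\Lambda$. Suppose not. For small $\delta$, the function $u(t,x)-u(t,y)-\psi(|x-y|)-\delta(V(x)+V(y))$ then has a maximum which is positive and bounded away from $0$. It is attained at some $t<T$. Since $Du$ is bounded for this fixed solution, $r=|x-y|$ stays away from $0$ as $\delta\to0$.

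Subtract the equations at $x$ and $y$, and use \eqref{lyap} and (H2). We get
\[
-\mathcal I+\psi'(r)\,(b(x)-b(y))\cdot\frac{x-y}r\le C_3(1+\psi'(r))\min\{1,r\}+O(\delta),
\]
where $C_3$ depends only on $C_H$ and $K$. Take $r_1=(\beta+C_3+1)/\alpha$.

If $r\ge r_1$, then (B1) gives $\Lambda a\le C_3+O(\delta)$. If $r\le r_1$, then Lemma \ref{twopoint} and (B2) give
\[
c\,N\Lambda\psi_0'(r)\le C_4\big(1+2\Lambda\psi_0'(r)\big)+O(\delta)/r,
\]
with $c$ and $C_4$ independent of $N$ and $\Lambda$. With $N=(2C_4+1)/c$, this yields $\Lambda a\le C_4+O(\delta)/r$. If $\Lambda a>\max\{C_3,C_4\}$, both cases are impossible for small $\delta$.
\end{proof}

For the fractional Laplacian of order $1$, differentiability of solutions is due to Silvestre \cite{Si}. In our setting Lemma \ref{twopoint} gives a short proof.

\begin{proposition}
If $\sigma\ge1$, there is $\theta\in(0,1)$ such that $\|Du(t_0)\|_{C^{0,\theta}}\le C$ for $t_0\le T-1$.
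\end{proposition}

\begin{proof}
Let $p$ be a partial derivative of $u$, and let $\cB=b+D_pH(x,Du)$. Then $|p|\le C_5$ and $|\cT p|\le C$. Suppose that
\[
p(t,x)-p(t,y)-\Lambda|x-y|^\theta-2C_5(t-t_0)-\delta(V(x)+V(y))
\]
has a positive maximum over $t\in[t_0,t_0+1]$ and $x,y\in\rd$, where $\Lambda\ge2C_5$ and $\delta\le1$. At the maximum, $t<t_0+1$ and $0<r=|x-y|<1$. So $|\cB(t,x)-\cB(t,y)|\le C$ and $r^{-\sigma}\ge r^{-1}$. Lemma \ref{twopoint} and \eqref{lyap} give
\[
\Lambda r^{\theta-1}\big(c\,(2-2^\theta)-C\theta\big)\le C .
\]
This is impossible if $\theta$ is small and $\Lambda$ is large. Take $t=t_0$ and let $\delta\to0$.
\end{proof}

\end{document}
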